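\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ul}{\underline{u}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\title[Prescribed curvature on a product of spheres]{The prescribed Gauss-Kronecker curvature problem on arbitrary domains in a product of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The search for convex hypersurfaces with given Gauss-Kronecker curvature goes back to the Minkowski problem, see Cheng and Yau [CY]. Oliker [O] treated closed radial graphs. Caffarelli, Nirenberg and Spruck [CNS] solved the Dirichlet problem for the Monge-Amp\`ere equation on strictly convex domains, and Guan and Spruck [GS] found that a subsolution can take the place of convexity of the domain. This idea was developed by Guan [G], by Jiang, Trudinger and Yang [JTY] for equations of Monge-Amp\`ere type, and by Sui [S] for radial graphs in space forms. Z. Wang [W] posed the curvature problem for graphs over a product of spheres and solved it on a special class of domains. Here we determine, in all dimensions, the open sets on whose compact subsets it can always be solved.

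Let $m,n\ge1$ and $N=m+n$. We write $z=(x,y)$ for points of $S^m\times S^n\subset\R^{m+1}\oplus\R^{n+1}$, and $g=g_x+g_y$ for the product metric. The \emph{graph} of a function $u$ is the hypersurface of $S^{N+1}$ given by
\begin{equation}\label{graph}
X(x,y)=(1+e^{2u})^{-1/2}\,(e^ux,\;y).
\end{equation}
With the notation $\omega^2=\omega\otimes\omega$, its second fundamental form is a positive multiple of
\begin{equation}\label{M}
M(u)=\nabla^2u-(d_xu)^2+(d_yu)^2-g_x+g_y,
\end{equation}
and its Gauss-Kronecker curvature is
\begin{equation}\label{K}
\K[u]=e^{(n-m)u}\Big(1+\frac{|\nabla_xu|^2+e^{2u}|\nabla_yu|^2}{1+e^{2u}}\Big)^{-\frac{N+2}{2}}\det M(u).
\end{equation}
As in [W], the graph is called strictly convex if $M(u)$ is definite. Exchanging the two spheres and replacing $u$ by $-u$ changes the sign of $M(u)$. Since we assume no inequality between $m$ and $n$, it is enough to consider $M(u)>0$, and we call such $u$ \emph{admissible}. Functions are smooth unless we say otherwise, and ``near $E$'' means on an open neighbourhood of $E$. A positive function $K$, defined near a nonempty compact set $E$, is \emph{realized on $E$} if some $u$, admissible near $E$, satisfies $\K[u]=K$ on $E$.

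Wang proved that nothing is realized on the whole of $S^m\times S^n$. His main theorem says, in our convention, that every $K$ is realized on $\bar U\times S^n$ if $m>n$ and $U$ is a smooth strictly convex domain with closure in an open hemisphere. We replace all of these hypotheses by the following two conditions, which do not involve the equation.

\begin{dfn}
For an open set $\Omega\subset S^m\times S^n$ put
\[
\C(\Omega)=\{(sx,ty):\ (x,y)\in\Omega,\ s>0,\ t>0\}.
\]
Let $H_0=\{(\xi,\eta)\in\C(\Omega):|\eta|<|\xi|\}$. Let $H_{j+1}\supset H_j$ be the union of all line segments that lie in $\C(\Omega)$ and have both ends in $H_j$. The \emph{hull} of $\Omega$ is $H(\Omega)=\bigcup_jH_j$. For a compact set $E$ we consider the conditions

\noindent(H) $E$ has an open neighbourhood $\Omega$ such that $|\eta|/|\xi|$ is bounded on $H(\Omega)$;

\noindent(F) there is a function $\ell$ near $E$ with $\nabla_x\ell=0$ and $\nabla_y^2\ell>0$.
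\end{dfn}

Our main results are the next two theorems.

\begin{thm}\label{A}
Let $m\ne n$ and let $E\subset S^m\times S^n$ be compact. The following are equivalent:

\noindent{\rm(i)} every positive function is realized on $E$;

\noindent{\rm(ii)} some positive function is realized on $E$;

\noindent{\rm(iii)} $E$ satisfies {\rm(H)}.

\noindent If $E=E_1\times E_2$, they are also equivalent to

\noindent{\rm(iv)} there is a function $r>0$ near $E_1\subset S^m$ with $\nabla^2r+rg_x<0$.
\end{thm}

Condition (iv) holds for every compact subset of an open hemisphere. For $m\ge2$ it also holds for many connected domains that lie in no hemisphere (Example \ref{ex}). In equal dimensions the answer is different.

\begin{thm}\label{B}
Let $m=n$.

\noindent{\rm(a)} If a compact set $E$ fails {\rm(H)}, no positive function is realized on it. If it satisfies {\rm(H)}, then for each $K>0$ there is $\lambda^*\in(0,\infty]$ such that $\lambda K$ is realized on $E$ exactly when $0<\lambda<\lambda^*$.

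\noindent{\rm(b)} Let $\Omega$ be open. Every positive function on $\Omega$ is realized on every compact subset of $\Omega$ if and only if every compact subset of $\Omega$ satisfies {\rm(H)} and {\rm(F)}.

\noindent{\rm(c)} Let $E=E_1\times S^n$, where $E_1$ satisfies {\rm(iv)}, and let $K=K(x)$. Then
\begin{equation}\label{eig}
\lambda^*=\sup_r\ \min_{E_1}\frac{\det(-\nabla^2r-rg_x)}{K\,r^n},
\end{equation}
where $r$ runs over the functions in {\rm(iv)}. If $E_1$ has an interior point, then $\lambda^*<\infty$.
\end{thm}

So Wang's theorem holds on his domains $\bar U\times S^n$ also for $m<n$, and it is false on every one of them for $m=n$. For instance, if $m=n=1$ and $U$ is an arc of length $l<\pi$, a constant $K>0$ is realized exactly when $K<\pi^2/l^2-1$. The number \eqref{eig} is a spherical analogue of the Monge-Amp\`ere eigenvalue of Lions [L], in the form given in [BP]. One borderline question is left open. For $m=n$ and a single compact set $E$ satisfying (H), we show that $\lambda^*=\infty$ if $E$ satisfies (F), and that $\lambda^*<\infty$ if a compact subset of the interior of $E$ fails (F). We do not decide the cases in between.

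The solutions come from the Dirichlet problem
\begin{equation}\label{D}
\K[u]=K\ \text{ in }\Omega,\qquad u=\psi\ \text{ on }\partial\Omega .
\end{equation}
In [W] it is solved on the domains above, for $m>n$, when $\psi$ is a subsolution independent of $y$ and $e^{2\psi}\le (m-n)/(3n+3)$.

\begin{thm}\label{Dir}
Let $m,n\ge1$ be arbitrary, let $\Omega\subset S^m\times S^n$ be a domain with nonempty smooth boundary, let $K\in C^\infty(\bar\Omega)$ be positive and let $\psi\in C^\infty(\partial\Omega)$. Then \eqref{D} has an admissible solution in $C^\infty(\bar\Omega)$ if and only if there is an admissible $\ul\in C^\infty(\bar\Omega)$ with $\K[\ul]\ge K$ in $\Omega$ and $\ul=\psi$ on $\partial\Omega$. The admissible solution is unique if $m>n$ and $e^{2\psi}\le(m-n)/(2n+2)$.
\end{thm}

The next corollary shows what the hemisphere and convexity hypotheses of [W] do give. By an \emph{ovaloid} we mean a smooth compact connected strictly convex hypersurface without boundary.

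\begin{cor}\label{cor}
Let $m\ne n$ and $K>0$.

\noindent{\rm(a)} There is an ovaloid in $S^{N+1}$ that contains a graph realizing $K$ on $E_1\times S^n$ if and only if the compact set $E_1$ lies in an open hemisphere.

\noindent{\rm(b)} Let $\Omega=U\times S^n$, where $\bar U$ lies in an open hemisphere and $\partial U$ is smooth with positive definite second fundamental form. Problem \eqref{D} with boundary values $\psi+c$ has an admissible solution for some constant $c$ if and only if $\nabla_y^2\psi+(d_y\psi)^2+g_y>0$ on $\partial\Omega$. In that case it has one whenever $(n-m)c$ is large enough.
\end{cor}

We now describe the proofs. Theorem \ref{Dir} does not follow from [JTY], where the domain is Euclidean and the right-hand side does not depend on $u$, or from [S], which concerns radial graphs in a hemisphere. Its estimates, however, are adaptations of known ones. The gradient bound and the barrier follow [JTY], [GS] and [G], and the double normal estimate uses the method of Trudinger [T]. The interior estimate is done on the hypersurface, where the curvature of $S^{N+1}$ supplies a term of the right sign. Since the equation is not monotone in $u$, existence comes from a fixed point argument.

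The main new steps are the characterization of the domains (Proposition \ref{hull}) and the obstruction in equal dimensions (Proposition \ref{obs}). Hulls built from segments are familiar from the theory of locally concave functions [SZ], and we glue local functions in the manner of Richberg [R]. For the obstruction we use Hahn-Banach duality, as Harvey and Lawson do in [HL], to find a set with no extreme points in the $y$ direction. We then show that such a set forces a Harnack inequality, which bounds the curvature.

Section 2 sets up the equation. Sections 3, 4 and 5 contain the a priori estimates, and Section 6 proves Theorem \ref{Dir}. Theorems \ref{A} and \ref{B} are proved in Sections 7 and 8. Section 9 treats product domains.

\section{Equation and comparison}

We recall the computation of \eqref{M} and \eqref{K}, which is due to [W]. Put
\[
c(t)=\frac{e^{2t}}{1+e^{2t}},\qquad w(t,p)=1+(1-c(t))|p_x|^2+c(t)|p_y|^2 .
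\]
The vector $\nu=(x-\nabla_xu,\,-e^u(y+\nabla_yu))$ is orthogonal to $Y=(e^ux,y)$ and to its first derivatives, and it points to the side of increasing $u$. One has $\langle\nabla^2Y,\nu\rangle=e^uM(u)$ and $|\nu|^2=(1+e^{2u})w$, with $w=w(u,\nabla u)$. Hence the second fundamental form is $e^u(1+e^{2u})^{-1}w^{-1/2}M(u)$. The induced metric has determinant $e^{2mu}(1+e^{2u})^{-N}w$, and \eqref{K} follows.

Let $J$ be the parallel involution equal to $1$ on $TS^m$ and to $-1$ on $TS^n$. Then
\begin{equation}\label{Aform}
M(u)=\nabla^2u-A(\nabla u),\qquad A(p)(e,e)=\langle p,e\rangle\langle Jp,e\rangle+\langle Je,e\rangle .
\end{equation}
For positive functions $r(x)$ and $s(y)$,
\begin{equation}\label{prod}
M(\log s-\log r)=-\frac{\nabla^2r+rg_x}{r}+\frac{\nabla^2s+sg_y}{s}.
\end{equation}
Adding a constant $a$ to $u$ does not change $M(u)$, so for admissible $u$
\begin{equation}\label{shift}
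\K[u+a]\ge e^{(n-m)(u+a)}(1+|\nabla u|^2)^{-\frac{N+2}2}\det M(u).
\end{equation}
Finally, $\log\K[u]=\log\det M(u)-B(u,\nabla u)$ with $B(t,p)=(m-n)t+\frac{N+2}{2}\log w(t,p)$. Since $w_t=2c(1-c)(|p_y|^2-|p_x|^2)>-2cw$, we have
\begin{equation}\label{Bt}
B_t>m-n-(N+2)c(t)>-\Lambda,\qquad \Lambda:=2n+2 .
\end{equation}

\begin{lem}\label{max}
An admissible function has no interior local maximum.
\end{lem}

\begin{proof}
At such a point the restriction of $M(u)$ to $TS^m$ would be at most $-g_x$.
\end{proof}

\begin{lem}\label{comp}
Let $u,v\in C^2(\bar\Omega)$ be admissible, with $v\le u$ on $\partial\Omega$. Then $v\le u$ in $\Omega$ in each of the following cases:

\noindent{\rm(a)} $\K[v]e^{-\Lambda v}\ge\K[u]e^{-\Lambda u}$;

\noindent{\rm(b)} $\K[v]\ge\K[u]$, $m>n$, and $e^{2v}\le(m-n)/(2n+2)$ on $\partial\Omega$.
\end{lem}

\begin{proof}
At a positive interior maximum of $v-u$ we have $\nabla v=\nabla u$ and $0<M(v)\le M(u)$. In case (a) this contradicts the fact that $B+\Lambda t$ is strictly increasing in $t$. In case (b), Lemma \ref{max} gives $c(t)\le(m-n)/(N+2)$ for $t\le\max v$. By \eqref{Bt}, $B$ is strictly increasing in that range, and we again have a contradiction.
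\end{proof}

\section{$C^0$ and $C^1$ estimates}

In Sections 3 to 5, $\Omega$ is a domain with nonempty smooth boundary, $\ul\in C^\infty(\bar\Omega)$ is admissible, and $k\in C^2(\bar\Omega\times\R)$ is positive. We consider an admissible $u\in C^4(\bar\Omega)$ with
\begin{equation}\label{gen}
\K[u]=k(z,u)\ \text{ and }\ u\ge\ul\ \text{ in }\Omega,\qquad u=\ul\ \text{ on }\partial\Omega .
\end{equation}
The letters $C$ and $c$ now denote positive constants that depend only on $\Omega$, on $\ul$, and on a bound for the $C^2$ norm of $\log k$ on $\bar\Omega\times[\min\ul,\max\ul]$.

\begin{prop}\label{C1}
We have $\ul\le u\le\max_{\partial\Omega}\ul$ and $|\nabla u|\le C$.
\end{prop}

\begin{proof}
The first statement follows from Lemma \ref{max}. From $\tr M(u)>0$ we get
\[
\Delta e^u>e^u(2|\nabla_xu|^2+m-n)\ge-C .
\]
Let $f$ solve $\Delta f=-C$ with $f=e^{\ul}$ on $\partial\Omega$. Then $e^{\ul}\le e^u\le f$, with equality on $\partial\Omega$. This bounds $|\nabla u|$ on $\partial\Omega$.

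At a positive interior maximum of $e^{2u}|\nabla u|$ we have $\nabla^2u(\nabla u,\nabla u)=-2|\nabla u|^4$. Therefore
\[
0<M(u)(\nabla u,\nabla u)\le-|\nabla u|^4+|\nabla u|^2 ,
\]
and $|\nabla u|<1$ at that point.
\end{proof}

It follows that $c\le\det M(u)\le C$. It also follows that upper bounds for $M(u)$, for $|\nabla^2u|$ and for the principal curvatures of the graph are equivalent.

\section{Interior $C^2$ estimate}

\begin{prop}\label{int}
We have $\max_{\bar\Omega}|\nabla^2u|\le C(1+\max_{\partial\Omega}|\nabla^2u|)$.
\end{prop}

\begin{proof}
Let $h$ be the second fundamental form of the graph, and $\kappa_1\ge\dots\ge\kappa_N>0$ its principal curvatures. Suppose that $\kappa_1$ attains its maximum at an interior point. We work there in an orthonormal frame that diagonalizes $h$, and a semicolon denotes covariant differentiation on the graph. Then $h_{11;ii}\le0$ for all $i$.

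Through \eqref{graph}, $k(z,t)$ is a function on a subset of $S^{N+1}$. Its restriction to the graph therefore satisfies $(\log k)_{;11}\ge-C(1+\kappa_1)$. Differentiating $\log\det h=\log k$ twice gives
\[
\sum_i\frac{h_{ii;11}}{\kappa_i}=(\log k)_{;11}+\sum_{i,j}\frac{h_{ij;1}^2}{\kappa_i\kappa_j}\ge-C(1+\kappa_1).
\]
By the Codazzi and Gauss equations in the unit sphere and the Ricci identity,
\[
h_{11;ii}-h_{ii;11}=(\kappa_1-\kappa_i)(1+\kappa_1\kappa_i)\ge\kappa_1-\kappa_i .
\]
Hence $0\ge\kappa_1\sum_i\kappa_i^{-1}-N-C(1+\kappa_1)$. Since $\kappa_1\ge k^{1/N}\ge c$, we obtain $\sum_i\kappa_i^{-1}\le C$. So $\kappa_1=k/(\kappa_2\cdots\kappa_N)\le C$.
\end{proof}

\section{$C^2$ estimate on the boundary}

Write $W=M(u)$, $\underline W=M(\ul)\ge2\varepsilon_0g$, $(W^{ab})=W^{-1}$ and $\T=\tr W^{-1}$. Since $\det W\le C$, we have $\T\ge c$. Repeated indices are summed. Define
\[
Lf=W^{ab}\big(f_{ab}-DA(\nabla u)[\nabla f]_{ab}\big)-\langle B_p(u,\nabla u),\nabla f\rangle .
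\]
Clearly $|Lf|\le C\|f\|_{C^2}\T$. For a vector field $Y$ we claim that
\begin{equation}\label{LY}
|L(Yu)|\le C\|Y\|_{C^2}\T .
\end{equation}
Indeed, differentiating $\log\det W=B+\log k$ gives
\[
W^{ab}\big(u_{abi}-DA(\nabla u)[\nabla_i\nabla u]_{ab}\big)-\langle B_p,\nabla_i\nabla u\rangle=O(1).
\]
Moreover $u_{iab}-u_{abi}=O(1)$. The other second order terms in $L(Yu)$ are $2W^{ab}Y^i_{;a}u_{ib}$, and $W^{ab}u_{ib}=\delta^a_i+O(\T)$. This proves \eqref{LY}.

Let $d$ be the distance to $\partial\Omega$, and $\mathbf n=\nabla d$.

\begin{lem}\label{bar}
There are $\delta\ge c$ and a function $\zeta\ge0$ on $\{d\le\delta\}\cap\bar\Omega$ such that $\zeta=0$ on $\partial\Omega$, $|\nabla\zeta|\le C$ and $L\zeta\le-c\T$.
\end{lem}

\begin{proof}
Put $v=\ul-u\le0$. Since $A$ is quadratic,
\[
Lv=W^{ab}\underline W_{ab}-N+W^{-1}(\nabla v,J\nabla v)-\langle B_p,\nabla v\rangle
\ge\varepsilon_0\T-C-C_1W^{-1}(\nabla v,\nabla v),
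\]
by the Cauchy-Schwarz inequality for $W^{-1}$. Hence $Le^{C_1v}\ge\varepsilon\T-C$ with $\varepsilon\ge c$. Let
\[
\zeta=1-e^{C_1v}+R\,d(\delta-d).
\]
For $\delta$ so small that $d$ is smooth,
\[
L\zeta\le-\varepsilon\T+C+CR\delta\,\T-2R\,W^{-1}(\mathbf n,\mathbf n).
\]
By the inequality of the arithmetic and geometric means,
\[
\tfrac\varepsilon2\T+2R\,W^{-1}(\mathbf n,\mathbf n)\ge N\Big(\frac{2R(\varepsilon/2)^{N-1}}{\det W}\Big)^{1/N}.
\]
We choose $R$ so that the right side exceeds $C$, and then $\delta$ so that $CR\delta\le\varepsilon/4$.
\end{proof}

\begin{lem}\label{one}
Let $z_0\in\partial\Omega$ and $0<\rho\le\min(\delta,1)$. Let $\Phi=Yu+f$, where the vector field $Y$ and the function $f$ are smooth on $\bar\Omega\cap\bar B_\rho(z_0)$. If $\Phi(z_0)=0$ and $\Phi\ge0$ on $\partial\Omega\cap B_\rho(z_0)$, then $\partial_{\mathbf n}\Phi(z_0)\ge-C$. Here $C$ depends also on $\rho$ and on the $C^2$ norms of $Y$ and $f$.
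\end{lem}

\begin{proof}
Let $\Psi=\Phi+C_2\dist^2(\cdot,z_0)+C_3\zeta$. For large $C_2$ we have $\Psi\ge0$ on the boundary of $\Omega\cap B_\rho(z_0)$. For large $C_3$ we have $L\Psi\le0$ inside, by \eqref{LY} and Lemma \ref{bar}. So $\Psi\ge0=\Psi(z_0)$, and $\partial_{\mathbf n}\Psi(z_0)\ge0$.
\end{proof}

\begin{prop}\label{bd}
We have $|\nabla^2u|\le C$ on $\partial\Omega$.
\end{prop}

\begin{proof}
On $\partial\Omega$ we have $\nabla(u-\ul)=\sigma\mathbf n$ with $0\le\sigma\le C$. For $e$ tangent to $\partial\Omega$, $\nabla^2(u-\ul)(e,e)=\sigma\nabla^2d(e,e)$, so the tangential derivatives are bounded. Lemma \ref{one}, applied to $\pm Y(u-\ul)$ with $Y$ tangent to $\partial\Omega$, bounds the mixed derivatives. It remains to bound $W(\mathbf n,\mathbf n)$.

For tangent $e$, \eqref{Aform} gives
\begin{equation}\label{aff}
W(e,e)=\underline W(e,e)-\sigma Q(e,e),\qquad Q(e,e):=\langle\nabla\ul,e\rangle\langle J\mathbf n,e\rangle-\nabla^2d(e,e).
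\end{equation}
Let $\mu$ be the minimum of $W(e,e)$ over all unit tangent vectors of $\partial\Omega$, attained by $e_0$ at $z_0$. We claim that $\mu\ge c$. We may assume $\mu<\varepsilon_0$. Then $Q(e_0,e_0)\ge c$ by \eqref{aff}. Extend $e_0$ to a unit vector field $e$, tangent to $\partial\Omega$ along $\partial\Omega$, with controlled derivatives. On a ball of controlled radius about $z_0$ we have $Q(e,e)\ge c/2$. On this ball put
\[
\Phi=\frac{\underline W(e,e)-\mu}{Q(e,e)}-\langle\mathbf n,\nabla(u-\ul)\rangle .
\]
On $\partial\Omega$ it equals $(W(e,e)-\mu)/Q(e,e)\ge0$, and it vanishes at $z_0$. Lemma \ref{one} gives $\nabla^2u(\mathbf n,\mathbf n)\le C$ at $z_0$. Thus $W(z_0)\le Cg$, and $\det W\ge c$ yields $\mu\ge c$.

At any boundary point, let $W'$ be the tangential block of $W$ and $q$ its mixed column. Then $W'\ge cI$, $|q|\le C$, and
\[
W(\mathbf n,\mathbf n)=\frac{\det W}{\det W'}+q^T(W')^{-1}q\le C. \qedhere
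\]
\end{proof}

By Propositions \ref{C1}, \ref{int} and \ref{bd}, $cg\le M(u)\le Cg$ on $\bar\Omega$. So equation \eqref{gen} is uniformly elliptic, and it is concave in $\nabla^2u$. For such equations with smooth Dirichlet data, the Evans-Krylov theorem up to the boundary bounds the $C^{2,\alpha}(\bar\Omega)$ norm, for some $\alpha>0$, in terms of the $C^2$ norm ([CNS], [GT, Section 17.8]). Schauder theory then gives the following.

\begin{prop}\label{est}
Let $k\in C^4$. Every admissible solution of \eqref{gen} satisfies $M(u)\ge cg$ and $\|u\|_{C^{5,1/2}(\bar\Omega)}\le C$, where $C$ depends also on the $C^4$ norm of $\log k$ on $\bar\Omega\times[\min\ul,\max\ul]$. If $k$ is smooth, so is $u$.
\end{prop}

\section{Existence}

\begin{proof}[Proof of Theorem \ref{Dir}]
A solution is a subsolution, and uniqueness follows from Lemma \ref{comp}(b). Suppose that $\ul$ is given. Let $P$ be the cone of nonnegative functions in $C^4(\bar\Omega)$. For $v\in P$ and $s\in[0,1]$ consider
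\begin{equation}\label{path}
\K[u]=\big((1-s)\K[\ul]+sKe^{-\Lambda v}\big)e^{\Lambda(u-\ul)}\ \text{ in }\Omega,\qquad u=\ul\ \text{ on }\partial\Omega .
\end{equation}
The first factor on the right is at most $\K[\ul]$. By Lemma \ref{comp}(a), there is at most one admissible solution, and it satisfies $u\ge\ul$. For $s=0$ the solution is $\ul$. After taking logarithms, the linearized operator has zeroth order coefficient $-B_t-\Lambda<0$, so it is invertible. The set of $s$ for which there is an admissible solution in $C^{4,1/2}(\bar\Omega)$ is therefore open. It is closed by Proposition \ref{est}.

Let $u_v$ be the solution for $s=1$, and put $\mathcal Sv=u_v-\ul$. Then $\mathcal S$ maps $P$ to $P$. It is compact by Proposition \ref{est}, and continuous by compactness and uniqueness. If $v=\tau\mathcal Sv$ with $0\le\tau\le1$, then
\[
\K[u_v]=Ke^{\Lambda(1-\tau)(u_v-\ul)} .
\]
Proposition \ref{est} now gives $\|v\|_{C^4}<R$, with $R$ independent of $v$ and $\tau$. By Schauder's fixed point theorem, the map $v\mapsto\mathcal Sv/\max(1,\|\mathcal Sv\|_{C^4}/R)$ has a fixed point in $\{v\in P:\|v\|_{C^4}\le R\}$. Its norm is less than $R$, so $\mathcal Sv=v$. Then $u=\ul+v$ solves \eqref{D}, and it is smooth by Proposition \ref{est}.
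\end{proof}

\begin{lem}\label{strict}
If $u$ is admissible near a compact set $E$, there is $u'$, admissible near $E$, with $\K[u']>\K[u]$ on $E$.
\end{lem}

\begin{proof}
By Lemma \ref{max}, $E\ne S^m\times S^n$. Take a Morse function and move its finitely many critical points out of $E$ by a diffeomorphism. This gives $f$ with $\nabla f\ne0$ on $E$. The linearization of $\log\K$ at $u$ sends $e^{\beta f}$ to $e^{\beta f}\big(\beta^2M(u)^{-1}(\nabla f,\nabla f)+O(\beta)\big)$, which is positive on $E$ for large $\beta$. Take $u'=u+\varepsilon e^{\beta f}$ with $\varepsilon>0$ small.
\end{proof}

\begin{prop}\label{sub}
A positive function $K$ is realized on a compact set $E$ if and only if some $u$, admissible near $E$, satisfies $\K[u]\ge K$ on $E$.
\end{prop}

\begin{proof}
Given such a $u$, Lemma \ref{strict} lets us assume that $\K[u]>K$ on the closure of a smoothly bounded neighbourhood of $E$. Apply Theorem \ref{Dir} on each component of that neighbourhood. The converse is trivial.
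\end{proof}

\section{The hull and the case $m\neq n$}

\begin{lem}\label{glue}
Let $v$ be continuous near a compact set $E$. Suppose that for every $z\in E$ there is $\phi$, admissible near $z$, with $\phi\le v$ and $\phi(z)=v(z)$. Then there is an admissible function near $E$.
\end{lem}

\begin{proof}
Subtract from $\phi$ a small multiple of $\dist^2(\cdot,z)$, and then add a much smaller positive constant. We obtain concentric balls $D'\Subset D$ about $z$ and an admissible $\phi$ on $\bar D$ with $\phi(z)>v(z)$ and $\phi<v$ on $\bar D\setminus D'$. Finitely many of the open sets $\{\phi_j>v\}$ cover $E$. There is $\theta>0$ with $\phi_j\le v-\theta$ on $\bar D_j\setminus D_j'$ for all $j$. Choose $\chi_j\in C_c^\infty(D_j)$ with $0\le\chi_j\le1$ and $\chi_j=1$ near $\bar D_j'$. Put
\[
u=\frac1\beta\log Z,\qquad Z=\sum_j\chi_je^{\beta\phi_j}.
\]
On $E$ we have $Z\ge e^{\beta v}$, so the terms containing derivatives of the $\chi_j$ are exponentially small as $\beta\to\infty$. Let $\E$, $\Var$ and $\Cov$ refer to the probability weights $\chi_je^{\beta\phi_j}/Z$. Uniformly on $E$,
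\[
\nabla u=\E\nabla\phi_j+o(1),\qquad\nabla^2u=\E\nabla^2\phi_j+\beta\Cov(\nabla\phi_j,\nabla\phi_j)+o(1).
\]
For a unit vector $e$ put $p_j=\langle\nabla\phi_j,e\rangle$ and $q_j=\langle J\nabla\phi_j,e\rangle$. By \eqref{Aform},
\begin{align*}
M(u)(e,e)&=\E M(\phi_j)(e,e)+\beta\Var(p)+\Cov(p,q)+o(1)\\
&\ge\E M(\phi_j)(e,e)-\frac{\Var(q)}{4\beta}+o(1).
\end{align*}
This is positive for large $\beta$.
\end{proof}

\begin{prop}\label{hull}
For all $m,n\ge1$, a compact set $E$ satisfies {\rm(H)} if and only if there is an admissible function near $E$.
\end{prop}

\begin{proof}
For a function $u$ on $\Omega$, define $\hat u$ on $\C(\Omega)$ by
\[
\hat u(\xi,\eta)=u\big(\xi/|\xi|,\eta/|\eta|\big)+\log|\eta|-\log|\xi| .
\]
The level set $\{\hat u=a\}$ is the cone over the graph of $u-a$.

Let $u$ be admissible on a neighbourhood $\Omega$ of $E$. After shrinking $\Omega$ and adding a constant, $-C\le u\le0$. We claim that on every segment in $\C(\Omega)$ the maximum of $\hat u$ is attained at an end. On a segment contained in a ray from the origin, $\hat u$ is constant. Any other segment projects to a geodesic of $S^{N+1}$. At an interior maximum, with value $a$, this geodesic would touch the graph of $u-a$ from the side to which $\nu$ points. This is impossible because $M(u-a)>0$, and the claim follows. Since $\hat u<0$ on $H_0$, we get $\hat u<0$ on $H(\Omega)$. Thus $|\eta|/|\xi|\le e^C$ there.

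Conversely, let $\Omega$ be as in (H) and write $H=H(\Omega)$. By induction, each $H_j$ is an open cone that is mapped into itself by $(\xi,\eta)\mapsto(t\xi,\eta)$ for $t\ge1$. Hence $H=\{\hat u<0\}$ for an upper semicontinuous function $u\le0$ on $\Omega$, and $u$ is bounded below by (H).

Let $U$ and $V$ be balls of radius less than $\pi/2$ with $U\times V\subset\Omega$. Then $\C(U\times V)$ is convex, and so is the open cone $H\cap\C(U\times V)$. Given $(\xi_0,\eta_0)\in\C(U\times V)$, the point $(e^{\hat u(\xi_0,\eta_0)}\xi_0,\eta_0)$ lies on the boundary of this cone. So there is $(a,b)\ne0$ such that $a\cdot\xi>b\cdot\eta$ on the cone, with equality at that point. If $a=0$, then $b\cdot\eta_0$ would be both negative and zero; so $a\ne0$. Letting $|\xi|\to\infty$ shows that $a\cdot x\ge0$ on the open set $U$, and hence $a\cdot x>0$ there. Consequently
\begin{equation}\label{supp}
e^{\hat u(\xi,\eta)}\ge\frac{b\cdot\eta}{a\cdot\xi}\quad\text{on }\C(U\times V),\ \text{ with equality at }(\xi_0,\eta_0).
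\end{equation}
In particular $b\cdot\eta_0>0$, and $u$ is also lower semicontinuous.

Choose $\delta<\pi/2$ such that $B_\delta(x)\times B_\delta(y)\subset\Omega$ for all $(x,y)$ near $E$, and fix $0<\varepsilon<\sin\delta$. The function
\[
v(x,y)=\max\{\hat u(x+\xi',y+\eta'):\ |\xi'|\le\varepsilon,\ |\eta'|\le\varepsilon\}
\]
is continuous near $E$. Let $z_0=(x_0,y_0)\in E$, and let the maximum defining $v(z_0)$ be attained at $(\xi_0,\eta_0)$. Take $a,b$ from \eqref{supp} with $U=B_\delta(x_0)$ and $V=B_\delta(y_0)$, and set
\[
\phi(x,y)=\log(b\cdot y+\varepsilon|b|)-\log(a\cdot x-\varepsilon|a|).
\]
Both arguments are positive near $z_0$. The choice $\xi'=-\varepsilon a/|a|$, $\eta'=\varepsilon b/|b|$ in \eqref{supp} gives $v\ge\phi$ near $z_0$. On the other hand $e^{v(z_0)}=(b\cdot\eta_0)/(a\cdot\xi_0)\le e^{\phi(z_0)}$. By \eqref{prod},
\[
M(\phi)=\frac{\varepsilon|a|}{a\cdot x-\varepsilon|a|}\,g_x+\frac{\varepsilon|b|}{b\cdot y+\varepsilon|b|}\,g_y>0 .
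\]
Lemma \ref{glue} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition \ref{hull}. Assume (iii), and let $u$ be admissible near $E$. By \eqref{shift}, $\K[u+a]\ge K$ on $E$ once $(n-m)a$ is large. Proposition \ref{sub} gives (i).

Let $E=E_1\times E_2$. If $r$ is as in (iv), then $-\log r$ is admissible by \eqref{prod}. If $u$ is admissible near $E$ and $y_0\in E_2$, then $r=e^{-u(\cdot,y_0)}$ satisfies (iv). By Proposition \ref{hull}, (iv) is equivalent to (H), for all $m$ and $n$.
\end{proof}

\section{The case $m=n$}

For $m=n$, formula \eqref{K} gives $\K[u]\le\det M(u)$ for admissible $u$. The obstruction is the following bound.

\begin{prop}\label{obs}
Suppose that a compact subset $E$ of an open set $\Omega$ fails {\rm(F)}. Then there is $C=C(E,\Omega)$ such that $\inf_\Omega\det M(u)\le C$ for every admissible $u$ on $\Omega$.
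\end{prop}

\begin{proof}
In this proof constants do not depend on $u$.

\emph{Step 1: boxes.} Given $(x_0,y_0)\in E$, take a small open neighbourhood of the slice $\{x:(x,y_0)\in E\}$, and let $U$ be its component containing $x_0$. For a small ball $V$ about $y_0$,
\begin{equation}\label{box}
\bar U\times\bar V\subset\Omega,\qquad(\partial U\times\bar V)\cap E=\emptyset .
\end{equation}
By compactness there are finitely many such boxes, and a small $\delta>0$, such that each $(x,y)\in E$ has a box with $x\in U$ and $\bar B_{3\delta}(y)\subset V$.

Along a unit speed geodesic of the first factor, admissibility gives $u''>(u')^2$. Since $u'$ does not blow up inside $\Omega$,
\begin{equation}\label{gradx}
|\nabla_xu(z)|\le1/\dist(z,\partial\Omega).
\end{equation}
Put $G(x,\eta)=|\eta|\,e^{u(x,\eta/|\eta|)}$. As $\bar U$ is compact and connected, \eqref{gradx} and a chain of balls give, in each box,
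\begin{equation}\label{har}
G(x,\eta)\le C\,G(x',\eta)\qquad\text{for }x,x'\in U,\ \eta/|\eta|\in V .
\end{equation}
Moreover $\nabla_y^2e^u+e^ug_y>0$. So for $x\in U$ the function $G(x,\cdot)$ is convex and homogeneous of degree one on the cone over $V$.

\emph{Step 2: a set without extreme points.} Let $\Sigma$ be the compact space of unit vectors tangent to the second factor at points of $E$. Consider the functions $e\mapsto\nabla^2\ell(e,e)$ on $\Sigma$, where $\ell$ is smooth near $E$ and $\nabla_x\ell=0$. They form a linear subspace of $C(\Sigma)$. Since (F) fails, it misses the open cone of positive functions. By the Hahn-Banach and Riesz theorems there is a probability measure $\mu$ on $\Sigma$ with
\begin{equation}\label{mu}
\int_\Sigma\nabla^2\ell(e,e)\,d\mu=0\qquad\text{for all such }\ell .
\end{equation}
Let $Z\subset E$ be the projection of the support of $\mu$. Fix $(x_0,y_0)\in Z$ and its box $U\times V$. The set
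\[
Z'=\{y\in\bar B_\delta(y_0):\ (x,y)\in Z\text{ for some }x\in U\}
\]
is compact by \eqref{box}. We claim that $y_0$ lies in the convex cone of $\R^{n+1}$ generated by $Z'\cap\partial B_\delta(y_0)$.

Suppose not. This cone is closed, so there is a vector $b$ with $b\cdot y_0>0$ and $b\cdot y<0$ on $Z'\cap\partial B_\delta(y_0)$. For small $\varepsilon>0$, the function $f=(b\cdot y+\varepsilon)/(y_0\cdot y)$ is positive at $y_0$ and negative on $Z'\cap\partial B_\delta(y_0)$. Put $\gamma=y_0\cdot y$ and apply $\nabla^2+g_y$ to $\gamma f=b\cdot y+\varepsilon$. This gives
\[
\gamma\nabla^2f+d\gamma\otimes df+df\otimes d\gamma=\varepsilon g_y .
\]
Hence $\nabla^2f\ge\frac\varepsilon2g_y-C(df)^2$ on $\bar B_\delta(y_0)$. For a large integer $p$, the $C^2$ function $f_+^p$ therefore has positive definite Hessian where $f>0$. Choose $\chi\in C_c^\infty(B_\delta(y_0))$ equal to $1$ near the compact set $Z'\cap\{f\ge0\}$, and let
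\[
\ell(x,y)=\mathbf 1_U(x)\,\chi(y)\,f_+(y)^p .
\]
By \eqref{box}, $\ell$ is $C^2$ near $E$ and $\nabla_x\ell=0$. Approximating $\chi f_+^p$ in $C^2$ by functions in $C_c^\infty(V)$ shows that \eqref{mu} holds for $\ell$. But $\nabla^2\ell(e,e)$ is nonnegative on the support of $\mu$, and positive over $(x_0,y_0)$. This contradiction proves the claim.

Thus $y_0=\sum_it_iy_i$ with $t_i\ge0$, $(x_i,y_i)\in Z$, $x_i\in U$ and $y_i\cdot y_0=\cos\delta$. Taking the inner product with $y_0$ gives $\sum_it_i=1/\cos\delta$.

\emph{Step 3: a Harnack inequality.} For $0\le s\le s_0:=\sin\delta$ put
\[
\Phi(s)=\max\{G(x,y+\eta):\ (x,y)\in Z,\ |\eta|\le s\},
\]
and let $s_1=s_0\cos\delta$. Let $(x_0,y_0)\in Z$ and $|\eta|\le s_0$. By Step 2, $y_0+\eta=\sum_it_i(y_i+\eta\cos\delta)$, and all these vectors lie in the cone over $V$. Convexity and \eqref{har} give
\[
G(x_0,y_0+\eta)\le\sum_it_i\,G(x_0,y_i+\eta\cos\delta)\le C\sum_it_i\,G(x_i,y_i+\eta\cos\delta)\le C\,\Phi(s_1).
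\]
Hence $\Phi(s_0)\le C\Phi(s_1)$.

Let $\Phi(s_1)=G(x_*,\eta_*)$ at a point where the maximum is attained. Then $G(x_*,\eta)\le CG(x_*,\eta_*)$ whenever $|\eta-\eta_*|\le s_0-s_1$. The point $z_*=(x_*,\eta_*/|\eta_*|)$ lies in one of the boxes. Together with \eqref{gradx}, this shows that $u\le u(z_*)+C$ on a ball $\bar B_\rho(z_*)\subset\Omega$, where $\rho>0$ does not depend on $u$.

The function $u-(C+1)\rho^{-2}\dist^2(\cdot,z_*)$ therefore has an interior maximum in this ball. At that point $|\nabla u|\le C$ and $\nabla^2u\le Cg$, with a new constant $C$. So $0<M(u)\le Cg$ there, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(a) The first statement is Proposition \ref{hull}. If (H) holds, put
\[
\lambda^*=\sup_u\ \min_E\frac{\K[u]}{K}\in(0,\infty],
\]
the supremum being over all $u$ admissible near $E$. By Proposition \ref{sub}, $\lambda K$ is realized for $0<\lambda<\lambda^*$. If $\lambda K$ is realized, then $\lambda<\lambda^*$ by Lemma \ref{strict}.

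(b) Suppose that a compact set $E$ satisfies (H) and (F). Let $u_0$ be admissible near $E$, let $\ell$ be as in (F), and put $u=u_0+t\ell-a$. Since $\nabla_x\ell=0$,
\[
M(u)=M(u_0)+t\nabla_y^2\ell+(d_yu_0+t\,d\ell)^2-(d_yu_0)^2\ge\varepsilon(g_x+tg_y)
\]
on $E$ for all large $t$, with $\varepsilon>0$ independent of $t$. For fixed $t$ and $a\to+\infty$, $w(u,\nabla u)$ tends uniformly to $1+|\nabla_xu_0|^2$. Hence $\K[u]\ge\varepsilon't^n$ for large $a$, with $\varepsilon'>0$ independent of $t$. By Proposition \ref{sub}, every $K$ is realized on $E$.

Conversely, suppose that every positive function is realized on every compact subset of $\Omega$. Let $E$ be compact and $\Omega'$ open, with $E\subset\Omega'\Subset\Omega$. Then $E$ satisfies (H) by (a). Realizing large constants on $\bar\Omega'$ gives admissible functions with $\inf_{\Omega'}\det M(u)$ arbitrarily large. By Proposition \ref{obs}, $E$ satisfies (F).

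(c) Denote the right side of \eqref{eig} by $\lambda_1$. For $u=a-\log r$ and $a\to+\infty$, $\K[u]$ tends uniformly to $r^{-n}\det(-\nabla^2r-rg_x)$. Hence $\lambda^*\ge\lambda_1$.

Now let $u$ be admissible near $E$ with $\K[u]>\lambda K$ on $E$. Write $M_x$ and $M_y$ for the diagonal blocks of $M(u)$. Where $u(x,\cdot)$ attains its maximum over $S^n$, we have $0<M_y\le g_y$. Since $\det M(u)\le\det M_x\det M_y$, it follows that $\det M_x>\lambda K(x)$ at such points. By compactness there are $\theta>0$ and $\lambda'>\lambda$ such that $\det M_x\ge\lambda'K(x)$ whenever $x\in E_1$ and $u(x,y)\ge\max u(x,\cdot)-\theta$. Put
\[
v(x)=\frac1\beta\log\int_{S^n}e^{\beta u(x,y)}\,dy ,
\]
and let $\E$ refer to the probability measure on $S^n$ proportional to $e^{\beta u(x,y)}dy$. Then
\[
\nabla^2v-(dv)^2-g_x=\E M_x+(\beta+1)\Cov(d_xu,d_xu)\ge\E M_x>0 .
\]
As $\beta\to\infty$, the measure of $\{y:u(x,y)\ge\max u(x,\cdot)-\theta\}$ tends to $1$, uniformly in $x\in E_1$. By the concavity of $\det^{1/n}$, we get $\det\E M_x>\lambda K$ on $E_1$ for large $\beta$. So $r=e^{-v}$ shows that $\lambda_1>\lambda$. Hence $\lambda_1\ge\lambda^*$.

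Finally, let $x_0$ be an interior point of $E_1$. The set $\{x_0\}\times S^n$ fails (F), because $\ell(x_0,\cdot)$ has a maximum. Proposition \ref{obs}, with $\Omega$ the interior of $E$, gives $\lambda^*<\infty$.
\end{proof}

\section{Product domains}

\begin{exa}\label{ex}
(1) If $E_1\subset\{a\cdot x>0\}$, then $r=a\cdot x-\varepsilon$ satisfies (iv) for small $\varepsilon>0$. If $E_1$ contains a geodesic arc of length $\pi$, then (iv) fails, because $\int_0^\pi(r''+r)\sin t\,dt=r(0)+r(\pi)>0$. So a closed ball satisfies (iv) exactly when its radius is less than $\pi/2$.

(2) Let $m\ge2$. Let $\Gamma\subset S^m$ be a compact embedded arc, with unit tangent $T$, whose geodesic curvature vector $\mathbf k$ has finitely many zeros. Choose $r_0>0$ on $S^m$ with $\nabla^2r_0+r_0g_x<0$ at these zeros. Choose $f$ with $f=0$ and $\nabla f=\mathbf k$ on $\Gamma$, so that $\nabla^2f(T,T)=-|\mathbf k|^2$. Let $\rho$ be the distance to a slight prolongation of $\Gamma$. Then $r=r_0+t_1f-t_2\rho^2$ satisfies (iv) near $\Gamma$ if first $t_1$ and then $t_2$ are taken large. Such an arc can pass through any given finite set, so its thin neighbourhoods need not lie in a hemisphere.

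(3) Let $m=n=1$ and let $E_1$ be an arc of length $l<\pi$. By Sturm comparison, $r''+(1+\lambda)r\le0$ has a positive solution on $E_1$ exactly when $(1+\lambda)l^2<\pi^2$. So for $K\equiv1$, formula \eqref{eig} gives $\lambda^*=\pi^2/l^2-1$.
\end{exa}

\begin{proof}[Proof of Corollary \ref{cor}]
Over an open hemisphere of $S^m$ we use the central projection to the affine chart $\xi=(1,p)$, $p\in\R^m$. It preserves strict convexity, and it takes the graph of $u$ to the hypersurface
\[
\{(p,\eta):\ |\eta|=(1+|p|^2)^{1/2}e^{-u(x,\eta/|\eta|)}\},\qquad x=(1+|p|^2)^{-1/2}(1,p).
\]
Admissibility means that this hypersurface is strictly convex, with the side containing $\{\eta=0\}$ as its convex side.

(a) By do Carmo and Warner [CW], an ovaloid in $S^{N+1}$ lies in an open hemisphere $\{a\cdot\xi+b\cdot\eta>0\}$. If it contains a graph over $E_1\times S^n$, choose $y$ with $b\cdot y\le0$. Then $a\cdot x>0$ on $E_1$.

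Conversely, let $E_1$ lie in an open ball $U$ of radius less than $\pi/2$, which corresponds to $\{|p|<R\}$. Extend $K$ from a neighbourhood of $E_1\times S^n$ to a positive function on $S^m\times S^n$, and realize it on $\bar U\times S^n$ by Theorem \ref{A}. The solid region that the graph bounds over $\{|p|\le R\}$ is compact, connected and locally convex. By the Tietze-Nakajima theorem such a set is convex. Let $q_1$ be the square of its gauge function.

Choose $R'<R$ and $\varepsilon>0$ so that $q_2=|p|^2/R'^2+\varepsilon|\eta|^2$ is less than $1$ on the graph over $E_1\times S^n$. Near the set $\{q_1=1,\ q_2\le1\}$, the function $q_1$ is smooth with positive definite Hessian. Let $q$ be a regularized maximum of $q_1$ and $q_2$, with a sufficiently small smoothing parameter. Then $q$ is convex, it is smooth with positive definite Hessian near $\{q=1\}$, and it equals $q_1$ near the graph over $E_1\times S^n$. So $\{q=1\}$ is the required ovaloid.

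(b) The condition is necessary, because it is the positivity of the block $M_y$ on $\partial\Omega$. Assume that it holds. In the chart, $U$ becomes a uniformly convex domain $D$. Choose $f\in C^\infty(\bar D)$ with $D^2f<0$, $f>0$ in $D$ and $f=0$ on $\partial D$. For $p\in\partial D$, the boundary values $\psi$ define a smooth strictly convex closed hypersurface in $\R^{n+1}$ around the origin. Its support function $S(p,\omega)$, $\omega\in S^n$, satisfies
\[
S>0,\qquad\nabla_\omega^2S+Sg_y>0 .
\]
These are convex conditions, so a partition of unity extends $S$ smoothly to $\bar D\times S^n$ with the same properties. After adding a large multiple of $f(p)$, we also have $D_p^2S<0$.

Extend $S$ to be homogeneous of degree one in $\omega$. The hypersurface $(p,\omega)\mapsto(p,D_\omega S)$ has outer normal $(-D_pS,\omega)$. Its second fundamental form is a positive multiple of $(-D_p^2S)\oplus(\nabla^2_\omega S+Sg_y)$. Its fibres are strictly convex and enclose the origin. It is therefore the graph of an admissible $u_0\in C^\infty(\bar\Omega)$ with $u_0=\psi$ on $\partial\Omega$. By \eqref{shift}, $u_0+c$ is a subsolution when $(n-m)c$ is large, and Theorem \ref{Dir} applies.
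\end{proof}

\end{document}
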